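\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\zz}[1]{\mathbf Z^{#1}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[2]{\Vert #1\Vert _{#2}}
\newcommand{\maclE}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\newcommand{\cdo}{\,\cdot\,}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sing}{\operatorname{sing\,supp}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Gap theorems for periodic ultra-distributions]{Gap theorems for periodic
ultra-distributions and Tur\'an's lemma in several variables}
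\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $s\ge 1$ and $1\le k\le d$. We characterize the sets $\Lambda \subseteq \zz d$
such that the Gevrey singular support of order $s$ of every periodic
ultra-distribution with spectrum in $\Lambda$ is empty or contains an affine
subspace of dimension $d-k+1$. The condition is that $\Lambda$ has density zero
in $k$-dimensional affine subspaces, measured at scale $|\xi |^{1/s}$ around the
frequency $\xi$. We obtain corresponding results for distributions, supports and
multiple power series. We also prove that if at most $n$ frequencies of $f$ lie
on any line, then the $L^2$ norm of $f$ over a period is at most
$\exp (Cn|U|^{-1-\eta})$ times its norm over any open convex subset $U$ of the
period. The same estimate holds in the modulation spaces $M^{\infty ,q}$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%
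\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%

The regularity of a periodic function can be read off from the size of its Fourier
coefficients. It is much harder to see from the coefficients where the
singularities are located. Gap theorems give such information when many
coefficients vanish.

Let $E=[0,2\pi ]^d$ and consider the series
\begin{equation}\label{Eq:Series}
f=\sum _{\alpha \in \zz d}c(f,\alpha )e^{i\scal \cdo \alpha}.
\end{equation}
Its \emph{spectrum} $\spec f$ is the set of $\alpha$ with $c(f,\alpha )\neq 0$.
The series belongs to the periodic Gevrey class $\maclE _s^E$, if and only if
\begin{equation}\label{Eq:Coeff}
|c(f,\alpha )|\le Ce^{-r|\alpha |^{1/s}}\quad \text{for some } C,r>0
\end{equation}
(see Pilipovi\'c \cite{Pi}, and Dasgupta and Ruzhansky \cite{DR} for compact
groups). Toft and Nabizadeh \cite{TN} characterize these classes and their duals
by estimates of short-time Fourier transforms, and identify the periodic elements
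in modulation spaces with sequence spaces. Their conditions involve $f$ on a whole
period. Here we ask for which spectra it is enough to know $f$ on a part of the period.

In one variable the answer is classical. By Fabry's theorem \cite{Fa}, a power series
whose exponents have density zero is singular at every point of its circle of
convergence. P\'olya \cite{Po} proved that no other sets of exponents have this
property. Tur\'an \cite{Tu} derived Fabry's theorem from his lemma that a
trigonometric polynomial with $n$ terms is bounded by $C_I^n$ times its maximum
on an interval $I$.

In several variables, density zero does not force singularities everywhere, as
$1/(1-w_1w_2)$ shows. Ehrenpreis \cite{Eh}, Kawai \cite{Kaw}, and Berenstein and
Struppa \cite{BS} extended Fabry's theorem to exponential series whose frequencies
need not belong to a lattice. In the basic case of their theory, the total number
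of frequencies of length at most $R$ is $o(R)$. Power series with gaps in the total
degree are treated by Siciak \cite{Si}. Kahane \cite{Kah} developed an $L^2$ theory
of lacunary series in several variables. For spheres and paraboloids there are
$L^2$ estimates on open sets, see \cite{Co,Ja}, and \cite{GMZ,LY} for quantitative
forms. Nazarov \cite{Na} extended Tur\'an's lemma to measurable sets, and
Fontes-Merz \cite{FM} carried this over to several variables. The exponent there is
governed by the number of values taken by the coordinates of the frequencies.

Our aim is to find necessary and sufficient conditions in every dimension. By a
\emph{$k$-plane} we mean an affine subspace of $\rr d$ of dimension $k$. For
$S\subseteq \zz d$ let
$$
N_k(S)=\sup \{ \, \# (S\cap F)\, ;\, F \text{ is a $k$-plane}\, \} ,
$$
and let $B(\xi ,R)$ be the closed ball with center $\xi$ and radius $R$.

In Section \ref{Sec:Gap} we prove our main result. For $s\ge 1$ and $1\le k\le d$,
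the condition
\begin{equation}\label{Eq:GapCond}
N_k\big (\Lambda \cap B(\xi ,|\xi |^{1/s})\big )=o(|\xi |^{k/s}),
\qquad |\xi |\to \infty ,
\end{equation}
holds, if and only if the Gevrey singular support of every $f\in (\maclE _s^E)'$
with spectrum in $\Lambda$ is empty or contains a $(d-k+1)$-plane.

For $d=k=s=1$ this is the theorem of Fabry and P\'olya. For $k=1$ it says that
regularity near one point always implies regularity everywhere, exactly when the
spectrum is thin on lines. For $k=d$ and $s=1$ it shows what density zero means in
several variables: the singular set, if not empty, contains a closed geodesic of
the torus. We also treat $C^\infty$ singularities, supports and power series.

In Section \ref{Sec:Turan} we show that the number of terms in Tur\'an's lemma may
be replaced by the largest number of \emph{collinear} frequencies. If
$N_1(\spec f)\le n$, $U\subseteq E$ is open and convex, and $\eta >0$, then
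\begin{equation}\label{Eq:TuranL2}
\nm f{L^2(E)}\le \exp \big (C_{d,\eta}\, n\, (|E|/|U|)^{1+\eta}\big )\nm f{L^2(U)}.
\end{equation}
Neither the degree nor the total number of terms appears. The dependence on $n$ is
optimal, and for $d\ge 2$ the exponent $1+\eta$ cannot be taken less than $1$.
As a consequence, the norm of such an $f$ in $M^{\infty ,q}$ is controlled by its
short-time Fourier transform at a single position.

Both results rest on a construction in Section \ref{Sec:Poly}. It gives polynomials
of small degree and small size which equal one at the origin and vanish on a given
thin set of lattice points. We choose a prime $p$ modulo which most of the points
remain distinct. Then a certain integer determinant is non-zero, and hence at least
one in modulus. This disposes of a fixed proportion of the points, and an induction
over planes with many points disposes of the rest. The use of integer-valued
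polynomials and integer determinants is borrowed from number theory
(cf.\ \cite{BP,Wa}). The idea of deducing a gap theorem from an inequality for
trigonometric polynomials is Tur\'an's.

%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%

Here we fix notation and collect what we need about periodic ultra-distributions,
modulation spaces and lattice points. We keep $E=[0,2\pi ]^d$, since other
parallelepipeds are reduced to this one by a linear change of variables. Periodic
always means $2\pi \zz d$-periodic. We write $A\lesssim B$ when $A\le CB$ for a
constant $C$, and $A\asymp B$ when $A\lesssim B\lesssim A$.

\subsection{Periodic Gevrey classes and their duals}

For $s\ge 1$, $h>0$ and $K\subseteq \rr d$ let
$$
\nm \psi {K,h,s}=\sup _{\alpha}\sup _{x\in K}
\frac {|\partial ^\alpha \psi (x)|}{h^{|\alpha |}\alpha !^s}.
$$
The class $\maclE _s^E$ consists of the smooth periodic $\psi$ for which
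$\nm \psi {E,h,s}$ is finite for some $h$. It is characterized by \eqref{Eq:Coeff}.
Its dual $(\maclE _s^E)'$ consists of the series \eqref{Eq:Series} with
$|c(f,\alpha )|\lesssim e^{r|\alpha |^{1/s}}$ for every $r>0$ (cf.\ \cite{TN}).
We use the bilinear form
$$
\scal f\psi =\sum _\alpha c(f,\alpha )c(\psi ,-\alpha ),
$$
which extends $|E|^{-1}\int _Ef\psi \, dx$.

The elements of $(\maclE _s^E)'$ are the periodic ultra-distributions when $s>1$,
and the periodic hyperfunctions when $s=1$. In both cases they can be restricted to
open sets. The closed set $\sing _sf$ consists of the points near which $f$ is not
a Gevrey function of order $s$. If $K$ is a closed periodic neighbourhood of
$\supp f$, then for every $h>0$ there is a constant $C_h$ such that
\begin{equation}\label{Eq:Support}
|\scal f\psi |\le C_h\nm \psi {K,h,s}
\end{equation}
for all trigonometric polynomials $\psi$. (See \cite{Kom} for $s>1$. For $s=1$ it
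follows from Taylor's formula, since $f$ is carried by its support,
cf.\ \cite[Chapter IX]{Ho}.)

The inequality $t^m\le m!\, e^t$ gives
$|\xi |^{|\beta |}\le h^{|\beta |}\beta !^s\exp (ds(|\xi |/h)^{1/s})$. Hence
Leibniz's rule gives
\begin{equation}\label{Eq:Leibniz}
\nm {e^{i\scal \cdo \xi}\psi}{K,2h,s}\le
\exp \big (ds(|\xi |/h)^{1/s}\big )\nm \psi {K,h,1}.
\end{equation}
For $\rho >0$ we let $K_\rho$ be the set of $z\in \mathbf C^d$ such that
$\max _j|z_j-x_j|\le \rho$ for some $x\in K$.

\subsection{Periodic elements in modulation spaces}

The short-time Fourier transform $V_\phi f(x,\cdo )$ is the Fourier transform of
$f\, \overline {\phi (\cdo -x)}$. Fix a Schwartz function $\phi \neq 0$ and
$q\in [1,\infty ]$. The modulation space $M^{\infty ,q}$ consists of the tempered
distributions $f$ for which $\sup _x|V_\phi f(x,\cdo )|$ belongs to $L^q(\rr d)$.
A periodic $f$ belongs to $M^{\infty ,q}$, if and only if its coefficients belong
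to $\ell ^q$, and then
\begin{equation}\label{Eq:ModNorm}
\nm f{M^{\infty ,q}}\asymp \nm {c(f,\cdo )}{\ell ^q}
\end{equation}
(cf.\ \cite{TN} and the references there).

\subsection{Lattice points and primes}

Let $Z_R=\zz d\cap [-R,R]^d$. Every $k$-plane projects injectively onto some $k$ of
the coordinates. Therefore $N_k(Z_R)\le (3R)^k$ when $R\ge 1$. A linear subspace
is called \emph{rational} if it is spanned by integer vectors.

\begin{lemma}\label{Lem:Rich}
There is a constant $C_d$ such that the following holds. If $1\le t\le R$ and the
$k$-plane $F$ contains more than $C_dR^k/t$ points of $Z_R$, then the linear
subspace parallel to $F$ is spanned by vectors in $Z_t$.
\end{lemma}

\begin{proof}
Suppose that the vectors in $Z_t$ parallel to $F$ span a space $W$ of dimension
less than $k$. Cover $F\cap [-R,R]^d$ by at most $C(R/t)^k$ sets of diameter at
most $t$. The lattice points in each of them lie in a translate of $W\cap Z_t$.
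Hence $\# (F\cap Z_R)\le C(R/t)^k(3t)^{k-1}$.
\end{proof}

We use the following theorem of Han, Krause, Lacey and Yang \cite{HKLY}. Let
$$
\mathcal A_Nu(x)=N^{-1}\sum _{p\le N}(\log p)\, u(x-p),
$$
where the sum is over odd primes. If $1<q<2$, $1/q+1/q'=1$, and $u$ is supported
in $[0,N]\cap \mathbf Z$, then
\begin{equation}\label{Eq:HKLY}
\nm {\mathcal A_Nu}{\ell ^{q'}}\le C_qN^{1/q'-1/q}\nm u{\ell ^q}.
\end{equation}
Let $\mathcal P_b$ be the set of primes in $(b,2b]$.

\begin{lemma}\label{Lem:Primes}
Let $0<\gamma <1$, $b\ge 2$, and let $A\subseteq \mathbf Z$ be finite. Then
$$
\# \{ \, (x,p)\in A\times \mathcal P_b\, ;\, x+p\in A\, \}
\le C_\gamma \, \# A\, \# \mathcal P_b\, (\# A/b)^\gamma .
$$
\end{lemma}

\begin{proof}
Let $A_j=A\cap [2jb,(2j+4)b)$, $j\in \mathbf Z$. Every pair $x,x+p$ that we count
lies in some $A_j$, and $\sum _j\# A_j=2\# A$. Apply \eqref{Eq:HKLY} with
$N=\lceil 4b\rceil$ and $q=2/(1+\gamma )$ to a translate of the characteristic
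function of $A_j$. By H\"older's inequality, the number of pairs in $A_j$ is at most
$C(N/\log b)N^{-\gamma}(\# A_j)^{1+\gamma}$. Now sum over $j$ and use Chebyshev's
estimate $\# \mathcal P_b\gtrsim b/\log b$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Polynomials vanishing on thin sets of lattice points}\label{Sec:Poly}
%%%%%%%%%%%%%%%%%%%%%%%

In this section we construct the polynomials which are used later to isolate one
Fourier coefficient.

\begin{defn}
Let $R\ge 1$. For a polynomial $P(\xi )=\sum p_\alpha \xi ^\alpha$ set
$$
\nm PR=\sum _\alpha |p_\alpha |R^{|\alpha |}
\quad \text{and}\quad
\sigma _R(P)=\max (\deg P,\log \nm PR).
$$
For finite $S\subseteq \zz d\setminus 0$, the \emph{cost $\kappa _R(S)$ of removing
$S$} is the infimum of $\sigma _R(P)$ over all $P$ with $P(0)=1$ and $P=0$ on $S$.
\end{defn}

The norm $\nm \cdo R$ is submultiplicative, which gives
$$
\kappa _R(S_1\cup S_2)\le \kappa _R(S_1)+\kappa _R(S_2).
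$$
Thus a set may be removed in pieces, and the costs add.

The first result concerns sets with few points on lines.

\begin{prop}\label{Prop:Lines}
Let $\eta >0$. There are constants $c_0\in (0,\frac 13]$ and $C$, depending only on
$d$ and $\eta$, such that the following holds. Suppose that
\begin{equation}\label{Eq:Param}
0<b\le R_j\le R\quad (1\le j\le d),\qquad
1\le n\le c_0\, b\prod _{j=1}^d(b/R_j)^{1+\eta},
\end{equation}
and that
\begin{equation}\label{Eq:SetCond}
S\subseteq (\zz d\setminus 0)\cap \prod _{j=1}^d[-R_j,R_j],\qquad N_1(S)\le n.
\end{equation}
Then $\kappa _R(S)\le Cb\log ^2(R/n)$.
\end{prop}

The second result concerns sets with few points on $k$-planes.

\begin{prop}\label{Prop:Planes}
Let $1\le k\le d$ and $\ep >0$. There are $\delta _0,R_0>0$ and a finite family
$\mathcal V$ of rational subspaces of dimension less than $k$, with
$\{ 0\} \in \mathcal V$, such that
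$$
\kappa _R\Big (S\setminus \bigcup _{V\in \mathcal V}V\Big )\le \ep R
$$
whenever $R\ge R_0$, $S\subseteq Z_R$ and $N_k(S)\le \delta _0R^k$.
\end{prop}

We record a special case of Proposition \ref{Prop:Lines}. Take $\eta =1$, $R_j=R$,
$n=\delta R$ and $b=\delta ^{1/(2d+2)}R$. For all sufficiently small $\delta$,
depending only on $d$, we get
\begin{equation}\label{Eq:Weak}
\kappa _R(S)\le \delta ^{1/(2d+3)}R
\quad \text{when}\quad S\subseteq Z_R\setminus 0,\ N_1(S)\le \delta R.
\end{equation}
(If $\delta R<1$, then $S$ is empty.)

The proofs use two lemmas. The first one removes a fixed proportion of the points.

\begin{lemma}\label{Lem:Quarter}
If $c_0$ is small enough and \eqref{Eq:Param} and \eqref{Eq:SetCond} hold, then
there is $T\subseteq S$ such that $\# T\ge \# S/4$ and
$\kappa _R(T)\le Cb\log (2R/b)$.
\end{lemma}

\begin{proof}
We have $b\ge 1/c_0\ge 3$. A single point $\lambda$, with $\lambda _j\neq 0$, is
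removed by $1-\xi _j/\lambda _j$. The cost is at most
$\log (2R)\le b\log (2R/b)$. Hence we may assume that $\# S\ge 4$.

First we choose a prime. Let $X=\prod _j(R_j/b)$ and $\gamma =1/(1+\eta )$. If two
distinct points of $S$ are congruent modulo $p\in \mathcal P_b$, then their
difference is $pv$, where $v\in \zz d\setminus 0$ and $|v_j|\le 2R_j/b$. There are
at most $5^dX$ such $v$. For fixed $v$, the intersection of $S$ with a coset of
$\mathbf Zv$ is identified with a set of at most $n$ integers. By Lemma
\ref{Lem:Primes}, the number of triples $(\lambda ,v,p)$ with
$\lambda ,\lambda +pv\in S$ is therefore at most
$$
5^dXC_\gamma (n/b)^\gamma \, \# S\, \# \mathcal P_b
\le 5^dC_\gamma c_0^\gamma \, \# S\, \# \mathcal P_b
\le \tfrac 14\, \# S\, \# \mathcal P_b,
$$
provided $c_0$ is small. Hence there is $p\in \mathcal P_b$ such that at least
$3\# S/4$ points of $S$ are pairwise incongruent modulo $p$. After discarding at
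most one of them we obtain $S_1\subseteq S$ with $N=\# S_1\ge \# S/2$, such that
the points of $S_1\cup \{ 0\}$ are pairwise incongruent modulo $p$.

Next consider the integer-valued polynomials
$$
B_\alpha (\xi )=\prod _{j=1}^d\binom {\xi _j}{\alpha _j},\qquad 0\le \alpha _j<p.
$$
Since $\nm {B_\alpha}R\le \prod _j(R+p)^{\alpha _j}/\alpha _j!$, we have
$$
\sum _\alpha \nm {B_\alpha}R\le H\equiv p^d\big (e(R+p)/p\big )^{dp},
\qquad \log H\le Cb\log (2R/b).
$$
For $\lambda \in S_1\cup \{ 0\}$ let $u_\lambda =(B_\alpha (\lambda ))_\alpha$.
These are integer vectors of length at most $H$, and $|u_0|=1$. Since $\alpha !$ is
invertible modulo $p$, the reductions of the $B_\alpha$ span all functions
$(\mathbf Z/p\mathbf Z)^d\to \mathbf Z/p\mathbf Z$. Thus the $u_\lambda$ are
linearly independent modulo $p$, and hence over $\mathbf R$.

For $0\le j\le N$, let $w_j$ be the largest volume of a parallelepiped spanned by
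$u_0$ and $j$ of the other vectors. Then $0<w_j\le H^j$. Moreover $w_N\ge 1$, because
$w_N^2$ is a non-zero Gram determinant of integer vectors. It follows that
$$
w_j\ge w_{j-1}/H\quad \text{for some } j>N/2,
$$
since otherwise $w_N<H^{2\lfloor N/2\rfloor -N}\le 1$. Fix such a $j$, and let
$T\subseteq S_1$ be a set of $j$ points for which $w_j$ is attained.

If $\lambda \in T$, then the distance from $u_\lambda$ to the span of the other
$u_\mu$, $\mu \in T\cup \{ 0\}$, is at least $w_j/w_{j-1}\ge 1/H$. Hence there is a
linear combination $P_\lambda$ of the $B_\alpha$, with coefficients of modulus at
most $H$, which equals one at $\lambda$ and vanishes on the rest of
$T\cup \{ 0\}$. The polynomial $P=1-\sum _{\lambda \in T}P_\lambda$ equals one at
the origin and vanishes on $T$. Its degree is at most $dp$, and
$\nm PR\le 1+H^3$ since $\# T\le p^d\le H$. This gives the result.
\end{proof}

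Repeating Lemma \ref{Lem:Quarter} until $S$ is exhausted would lose a factor
$\log R$, which is too much for a necessary and sufficient condition. The next lemma
avoids this loss by removing many parallel planes at once.

\begin{lemma}\label{Lem:Descent}
Suppose that \eqref{Eq:Weak} holds in all dimensions less than $d$. Then there are
integers $2=m_1<\dots <m_d$ and $\delta _*>0$, depending only on $d$, with the
following property. Let
$$
0<\delta \le \delta _*,\quad R\ge \delta ^{-m_d},\quad 1\le j<d,
\quad t=\delta ^{-m_j-1}.
$$
If $S\subseteq Z_R$ and $N_{j+1}(S)\le \delta ^{m_{j+1}}R^{j+1}$, then
$S=S'\cup S''\cup S'''$, where
\begin{enumerate}
\item $0\notin S'$ and $\kappa _R(S')\le \delta R$;
\item $S''$ lies in the union of the $j$-dimensional subspaces spanned by vectors
in $Z_t$, and there are at most $t^{2d^2}$ such subspaces;
\item $N_j(S''')\le \frac 12\delta ^{m_j}R^j$.
\end{enumerate}
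\end{lemma}

\begin{proof}
Let $\theta =1/(2d+3)$ and choose the $m_j$ successively so that
\begin{equation}\label{Eq:Exponents}
\theta (m_{j+1}-m_j)\ge 1+(2d^2+2d)(m_j+1).
\end{equation}
We have $t\le R$, and we may assume that $t\ge \max (3,d)$. The number of subspaces
in (2) is then at most $(3t)^{dj}\le t^{2d^2}$.

Call a $j$-plane \emph{rich} if it contains more than $\frac 12\delta ^{m_j}R^j$
points of $S$. If $\delta _*$ is small, then Lemma \ref{Lem:Rich} shows that every
rich plane is parallel to one of the subspaces in (2). Let $S'$ be the set of points
of $S$ on rich planes which miss the origin. Let $S''$ be the set of points of $S$
on rich planes through the origin, and let $S'''$ be the rest. Then (2) and (3) hold.

To prove (1), fix a subspace $V$ as in (2). By Cramer's rule, $V$ is the kernel of
an integer $(d-j)\times d$ matrix $A$ in which the moduli of the entries of each row
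sum to at most $(j+1)!\, t^j\le t^{2d}$. Put $R'=t^{2d}R$. The rich planes parallel
to $V$ and different from $V$ are mapped by $A$ to distinct points. These points
form a set $T\subseteq \zz {d-j}\setminus 0$ contained in $[-R',R']^{d-j}$.
The inverse image of a line under $A$ is a $(j+1)$-plane. Hence
$$
N_1(T)\le 2\delta ^{m_{j+1}-m_j}R\le \delta ^{m_{j+1}-m_j}R'.
$$
By \eqref{Eq:Weak} in dimension $d-j$ we get
$\kappa _{R'}(T)\le \delta ^{\theta (m_{j+1}-m_j)}R'$. Since
$\sigma _R(P\circ A)\le \sigma _{R'}(P)$, summation over $V$ and
\eqref{Eq:Exponents} give
$$
\kappa _R(S')\le t^{2d^2+2d}\delta ^{\theta (m_{j+1}-m_j)}R\le \delta R.
$$
This proves (1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Lines}]
We use induction on $d$, so that Lemma \ref{Lem:Descent} is available. For $d=1$
that lemma is empty. Let $c_0\le \delta _*$ be as in Lemma \ref{Lem:Quarter}, and put
$$
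\delta =n/R\le c_0,\qquad L=\log (R/n)\ge \log (2R/b).
$$
We claim that at cost at most $CbL^2$ we can remove a part of $S$, so that at most
$n/2$ of the remaining points lie on any line.

Lemma \ref{Lem:Quarter} applies to every $S_0\subseteq S$. Let $M\ge 1$. By using
the lemma $O(ML)$ times, we can remove all but at most $\delta ^M\# S_0$ points of
$S_0$ at cost at most $CMbL^2$. We call this \emph{thinning}. It will only be used
with $M$ depending on $d$ alone.

If $R<\delta ^{-m_d}$, then $\# S\le (3R)^d<\delta ^{-d(m_d+1)}$, and thinning
removes all of $S$. Suppose instead that $R\ge \delta ^{-m_d}$. By thinning we
first arrange that the remaining set satisfies $N_d\le \delta ^{m_d}R^d$.

Assume that the remaining set satisfies $N_{j+1}\le \delta ^{m_{j+1}}R^{j+1}$, and
split it as in Lemma \ref{Lem:Descent}. We remove $S'$ at cost at most
$\delta R=n\le b$. Since $\# S''\le t^{2d^2}(3R)^j$, thinning reduces $S''$ to at
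most $\frac 12\delta ^{m_j}R^j$ points. What is left satisfies
$N_j\le \delta ^{m_j}R^j$. After $d-1$ such steps we have
$N_1\le \delta ^2R\le n/2$, which proves the claim.

Now let $n_i=2^{-i}n$ and $b_i=2^{-i/(1+d+d\eta )}b$. Then \eqref{Eq:Param} holds
with $n_i,b_i$ in place of $n,b$, as long as $n_i\ge 1$. We apply the claim for
$i=0,1,\dots$. When $n_i<1$ no point is left. Consequently
$$
\kappa _R(S)\le C\sum _{i\ge 0}b_i(L+i)^2\le C'bL^2,
$$
and the result follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Planes}]
Let $\delta$ be small, $\delta _0=\delta ^{m_k}$ and $R_0=\delta ^{-m_d}$. Let
$\mathcal V$ consist of $\{ 0\}$ and the subspaces in Lemma \ref{Lem:Descent} (2)
for $1\le j<k$. Apply that lemma for $j=k-1,\dots ,1$, first to $S$ and then each
time to the set $S'''$ from the previous step. The sets $S''$ lie in
$\bigcup _{V\in \mathcal V}V$, and each $S'$ costs at most $\delta R$. The final set
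satisfies $N_1\le \delta ^2R$, and its non-zero points are removed by
\eqref{Eq:Weak}. The total cost is at most $(d\delta +\delta ^{2/(2d+3)})R$, which
is at most $\ep R$ when $\delta$ is small.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Gap theorems for periodic ultra-distributions}\label{Sec:Gap}
%%%%%%%%%%%%%%%%%%%%%%%

In this section we describe the spectra which force singular supports to contain
planes. We start with the main result.

\begin{thm}\label{Thm:Main}
Let $s\ge 1$, $1\le k\le d$ and $\Lambda \subseteq \zz d$. Then the following
conditions are equivalent:
\begin{enumerate}
\item $N_k\big (\Lambda \cap B(\xi ,|\xi |^{1/s})\big )=o(|\xi |^{k/s})$ as
$|\xi |\to \infty$;
\item if $f\in (\maclE _s^E)'$ and $\spec f\subseteq \Lambda$, then $\sing _sf$ is
empty or contains a $(d-k+1)$-plane;
\item the conclusion in {\rm (2)} holds for all periodic $f\in M^{\infty ,1}$ with
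$\spec f\subseteq \Lambda$.
\end{enumerate}
\end{thm}

For ordinary distributions the correct scale is logarithmic.

\begin{thm}\label{Thm:Smooth}
Let $1\le k\le d$ and $\Lambda \subseteq \zz d$. Then the following conditions are
equivalent:
\begin{enumerate}
\item for every $\delta >0$ there is $M>0$ such that
$N_k(\Lambda \cap B(\xi ,R))\le \delta R^k$ whenever $R\ge M\log (2+|\xi |)$;
\item the $C^\infty$ singular support of every periodic distribution with spectrum
in $\Lambda$ is empty or contains a $(d-k+1)$-plane.
\end{enumerate}
\end{thm}

For supports a weaker assumption is enough.

\begin{thm}\label{Thm:Support}
Let $s\ge 1$, $1\le k\le d$ and $f\in (\maclE _s^E)'\setminus 0$. If
$$
\liminf _{R\to \infty}R^{-k}N_k(Z_R\cap \spec f)=0,
$$
then $\supp f$ contains a $(d-k+1)$-plane.
\end{thm}

\begin{rem}\label{Rem:Analytic}
The closure of an $m$-plane in the torus $\rr d/2\pi \zz d$ is a coset of a subtorus
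of dimension at least $m$. Hence the planes in these theorems may be replaced by
cosets of subtori.

For $s=1$, condition \eqref{Eq:GapCond} is equivalent to
\begin{equation}\label{Eq:Fabry}
N_k(\Lambda \cap Z_R)=o(R^k),\qquad R\to \infty .
\end{equation}
In fact, $B(\xi ,|\xi |)\subseteq B(0,2|\xi |)$, and $Z_R$ is covered by the $2d$
balls $B(\pm dRe_j,dR)$, where $e_1,\dots ,e_d$ is the standard basis.
\end{rem}

Let $F$ be a power series with non-empty open domain of convergence
$\Omega \subseteq \mathbf C^d$. A point of $\partial \Omega$ is \emph{regular} if
some holomorphic function in a neighbourhood of it agrees with $F$ on the part of
that neighbourhood in $\Omega$. Otherwise it is \emph{singular}.

\begin{cor}\label{Cor:Power}
Let $1\le k\le d$ and $\Lambda \subseteq \mathbf N^d$. Then \eqref{Eq:Fabry} holds,
if and only if every such $F=\sum _{\alpha \in \Lambda}a_\alpha w^\alpha$ has the
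following property. On each torus $\{ |w_j|=r_j\} \subseteq \partial \Omega$ with
all $r_j>0$, the singular points contain a coset of a subtorus of dimension $d-k+1$.

In particular, all boundary points are singular for all such series, if and only if
$N_1(\Lambda \cap Z_R)=o(R)$.
\end{cor}

The proofs require three lemmas. The first one is an estimate for trigonometric
polynomials.

\begin{lemma}\label{Lem:Finite}
Let $K\subseteq \rr d$ meet every $(d-k+1)$-plane, and let $\rho ,\ep >0$. Then
there are $\delta _0,R_0>0$ such that
$$
|c(u,0)|\le e^{\ep R}\sup _{K_\rho}|u|
$$
whenever $R\ge R_0$, $\spec u\subseteq Z_R$ and $N_k(\spec u)\le \delta _0R^k$.
\end{lemma}

\begin{proof}
We may assume that $\ep \le \rho$. Apply Proposition \ref{Prop:Planes} with
$\ep /3$. Enlarge $\mathcal V$ so that it is closed under intersections, and let
$M=\# \mathcal V$. There is a polynomial $P$ with $P(0)=1$ and
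$\sigma _R(P)\le \ep R/2$ such that the spectrum of
$$
g=P(D)u,\qquad D=-i\partial ,
$$
is contained in $\bigcup _{V\in \mathcal V}V$. We have $c(g,0)=c(u,0)$.

If $|\alpha |\le \deg P$, then $\alpha !\, (2/\rho )^{|\alpha |}\le R^{|\alpha |}$.
Hence Cauchy's inequalities give $|g|\le \nm PR\sup _{K_\rho}|u|$ on $K_{\rho /2}$.
A second application gives
\begin{equation}\label{Eq:Y}
Y\equiv \max _{|\alpha |\le M}\sup _K|\partial ^\alpha g|
\le Ce^{\ep R/2}\sup _{K_\rho}|u|.
\end{equation}

For $\lambda \in \spec g$, let $V(\lambda )$ be the smallest member of $\mathcal V$
which contains $\lambda$. Let $a_j$ be the largest value of $|c(g,\lambda )|$ with
$\dim V(\lambda )\ge j$, or zero if there is no such $\lambda$. Then $a_k=0$.

Fix $\lambda \in \spec g$, and put $V=V(\lambda )$ and $j=\dim V$. Each
$W\in \mathcal V$ is defined by a fixed finite set of integer linear forms. For
every $W$ with $\lambda \notin W$, pick one of these forms which is non-zero at
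$\lambda$. Let $L$ be the product of the chosen forms. Then $|L(\lambda )|\ge 1$.

If $\mu \in \spec g$ and $L(\mu )\neq 0$, then $\lambda \in V(\mu )$, so that
$V\subseteq V(\mu )$. Hence either $\mu \in V$ or $\dim V(\mu )>j$. It follows that
$$
L(D)g=g_1+g_2,\qquad \spec g_1\subseteq V,\qquad
\sup _{\rr d}|g_2|\le CR^{M+d}a_{j+1},
$$
where $g_1$ is the sum of the terms with frequencies in $V$. The function $g_1$ is
constant on every plane $x+V^\perp$. These planes have dimension $d-j\ge d-k+1$, so
they all meet $K$. Therefore
$$
|c(g,\lambda )|\le \sup _{\rr d}|g_1|=\sup _K|g_1|\le CY+CR^{M+d}a_{j+1}.
$$
By downward induction on $j$ we get $a_0\le CR^{k(M+d)}Y$. Together with
\eqref{Eq:Y} this gives the result for large $R$.
\end{proof}

Next we localize in frequency. For an integer $R\ge 1$ let
$$
\chi _R(z)=\prod _{j=1}^d\cos ^{2R}(z_j/2).
$$
Its spectrum is $Z_R$, its coefficients there are positive with sum one, and
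$c(\chi _R,0)\ge (3R)^{-d}$. For $\xi \in \zz d$ set
$$
f_{\xi ,R}(z)=\sum _\alpha c(f,\xi +\alpha )c(\chi _R,\alpha )e^{i\scal z\alpha}
=\scal f{\chi _R(z-\cdo )e^{-i\scal \cdo \xi}}.
$$
Then
\begin{equation}\label{Eq:Local}
\spec f_{\xi ,R}=Z_R\cap (\spec f-\xi ),\qquad
|c(f,\xi )|\le (3R)^d|c(f_{\xi ,R},0)|.
\end{equation}

\begin{lemma}\label{Lem:Localize}
Let $s\ge 1$, $f\in (\maclE _s^E)'$ and $x_0\notin \sing _sf$. Then there are
$\rho ,c_1,\tau _0>0$ such that, for every $\tau \in (0,\tau _0]$,
\begin{equation}\label{Eq:Small}
|f_{\xi ,R}(z)|\le Ce^{-c_1R},\qquad z\in \{ x_0\} _\rho ,
\end{equation}
when $R=\lfloor \tau |\xi |^{1/s}\rfloor \ge 1$. Here $C$ is independent of $\xi$.

If $x_0\notin \supp f$, then \eqref{Eq:Small} also holds for every fixed $\xi$ and
all $R$, with $C$ depending on $\xi$.
\end{lemma}

\begin{proof}
Let $x_0=0$. Choose $0<r\le 1$ such that $f$ equals a Gevrey function $g$ of order
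$s$ near $Q=[-2r,2r]^d$. If $0\notin \supp f$, we choose $r$ so that $g=0$. Let $u$
be $f$ minus the periodization of $1_Qg$. The complement $K$ of
$(-r,r)^d+2\pi \zz d$ is a neighbourhood of $\supp u$ and contains $\partial Q$.

We have $|\cos ((x+iy)/2)|^2=(\cos x+\cosh y)/2$. By this identity and Cauchy's
inequalities there are $\rho >0$ and $0<c_1\le \frac 14$ such that, for
$z\in \{ 0\} _\rho$,
\begin{equation}\label{Eq:Chi}
|\partial _y^\alpha \chi _R(z-y)|\le \alpha !\, \rho ^{-|\alpha |}\cdot
\begin{cases}
e^{R/2}, & y\in \rr d,\\
e^{-2c_1R}, & y\in K.
\end{cases}
\end{equation}
By \eqref{Eq:Support} and \eqref{Eq:Leibniz} we get, for every $h\ge 1/\rho$,
$$
|u_{\xi ,R}(z)|\le C_h\exp \big (-2c_1R+ds(|\xi |/h)^{1/s}\big ).
$$
This proves the last assertion. In the first case we have
$|\xi |^{1/s}\le 2R/\tau$, and a large $h$ gives \eqref{Eq:Small} for $u$.

It remains to estimate $\int _QG(y)e^{-i\scal y\xi}\, dy$, where
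$G=g\, \chi _R(z-\cdo )$. Choose $j$ with $|\xi _j|\ge |\xi |/\sqrt d$. By
\eqref{Eq:Chi} there is a constant $A$ such that
$|\partial _j^mG|\le CA^mm!^se^{R/2}$ on $Q$. On $\partial Q$ the same holds with
$e^{-2c_1R}$ in place of $e^{R/2}$. If $\tau _0$ is small, then
$$
A^mm!^s|\xi _j|^{-m}\le (A\sqrt d\, \tau ^s)^m\le e^{-m},\qquad 0\le m\le R.
$$
Integrate by parts $R$ times in $y_j$. The sum of the boundary terms is
$O(e^{-2c_1R})$, and the remaining integral is $O(e^{-R/2})$. This gives
\eqref{Eq:Small}.
\end{proof}

The last lemma supplies the examples for the converse statements.

\begin{lemma}\label{Lem:Examples}
Let $\delta >0$ and $R_j\to \infty$. Let $S_j\subseteq \zz d$ be contained in a
$k$-plane, have diameter at most $2R_j$ and satisfy $\# S_j\ge \delta R_j^k$. Let
$\mu _j\in S_j$. After passing to a subsequence, there are $\rho ,c_1>0$, a periodic
set $K$ which meets every $(d-k+1)$-plane, and trigonometric polynomials $p_j$, such
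that
$$
\spec p_j\subseteq S_j-\mu _j,\qquad \sum _\alpha |c(p_j,\alpha )|=1,\qquad
\sup _{K_\rho}|p_j|\le e^{-c_1R_j}.
$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{Lem:Rich}, with a fixed large $t$, to the planes containing
$S_j-\mu _j\subseteq Z_{2R_j}$. Along a subsequence these planes equal one rational
subspace. After a unimodular change of variables, this subspace is
$\rr k\times \{ 0\}$, and $S_j-\mu _j\subseteq Z_N$ for an integer $N\asymp R_j$.

Let $m=\lfloor \delta 'N\rfloor$, where $\delta '>0$ is so small that
$km(3N)^{k-1}<\delta R_j^k$ for all $j$. We require that
$$
\partial _i^lp_j=0\quad \text{on}\quad z_i=0,\qquad 1\le i\le k,\quad 0\le l<m.
$$
These are fewer than $\# S_j$ linear conditions on the coefficients. Hence there is
a solution with $\sum _\alpha |c(p_j,\alpha )|=1$.

Let $K$ be the set of $x$ such that $x_i\in 2\pi \mathbf Z$ for some $i\le k$. On a
plane which misses $K$ the coordinates $x_1,\dots ,x_k$ are constant, so its
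dimension is at most $d-k$. By periodicity and Taylor's formula in the variable
$z_i$,
$$
\sup _{K_\rho}|p_j|\le \frac {(N\rho )^m}{m!}e^{kN\rho}
\le (eN\rho /m)^me^{kN\rho}\le e^{-m/2},
$$
when $\rho$ is small and $j$ is large. Since $m\asymp R_j$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Assume (1), let $\spec f\subseteq \Lambda$, and suppose that $\sing _sf$ contains no
$(d-k+1)$-plane. For each $x\notin \sing _sf$, let $Q_x$ be the open cube with
center $x$ and side $\rho _x$, where $\rho _x$ is given by Lemma
\ref{Lem:Localize}. Every $(d-k+1)$-plane meets some $Q_x$.

Modulo $2\pi \zz d$, these planes are parametrized by the product of $E$ and a
Grassmannian, which is compact. Meeting $Q_x$ is an open condition. Hence there are
finitely many $Q_x$ whose periodic extension $K$ meets every $(d-k+1)$-plane. By
taking the smallest of the corresponding constants we get $\rho ,c_1>0$ and
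$0<\tau \le 1/\sqrt d$ such that
$$
\sup _{K_\rho}|f_{\xi ,R}|\le Ce^{-c_1R},\qquad
R=\lfloor \tau |\xi |^{1/s}\rfloor \ge 1.
$$
Since $\xi +Z_R\subseteq B(\xi ,|\xi |^{1/s})$, it follows from (1) that
$N_k(\spec f_{\xi ,R})=o(R^k)$. Lemma \ref{Lem:Finite} with $\ep =c_1/2$ and
\eqref{Eq:Local} now give
$$
|c(f,\xi )|\le C(3R)^de^{-c_1R/2}
$$
for large $|\xi |$. Thus \eqref{Eq:Coeff} holds, and $\sing _sf$ is empty. This
proves (2).

Clearly (2) implies (3). Suppose that (1) fails. Then there are $\delta >0$ and
$|\xi _j|\to \infty$ such that, with $R_j=|\xi _j|^{1/s}$, some $k$-plane contains
at least $2\delta R_j^k$ points of $\Lambda \cap B(\xi _j,R_j)$. Discard those in
$Z_{\ep R_j}$, where $(3\ep )^k=\delta$. For large $j$ the remaining set $S_j$ has at
least $\delta R_j^k$ points, and $|\lambda |^{1/s}\asymp R_j$ on $S_j$. By passing
to a subsequence we may assume that the $S_j$ are disjoint, that $R_j\ge 2^j$, and
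that the conclusion of Lemma \ref{Lem:Examples} holds. Let
\begin{equation}\label{Eq:Counter}
f=\sum _j2^{-j}e^{i\scal \cdo {\mu _j}}p_j.
\end{equation}
Then $f\in M^{\infty ,1}$ and $\spec f\subseteq \Lambda$. Each $S_j$ contains a point
$\lambda _j$ with
\begin{equation}\label{Eq:Large}
|c(f,\lambda _j)|\ge 2^{-j}/\# S_j\gtrsim R_j^{-k-1}.
\end{equation}
Hence \eqref{Eq:Coeff} fails, and $\sing _sf$ is not empty.

Let $K'=K_{\rho /2}\cap \rr d$. Cauchy's inequalities and \eqref{Eq:Leibniz} give
$$
\nm {e^{i\scal \cdo {\mu _j}}p_j}{K',2h,s}\le
\exp \big (-c_1R_j+ds(|\mu _j|/h)^{1/s}\big )\le 1
$$
for all $j$, provided $h$ is large. Thus $\sing _sf$ misses $K$, and so it contains
no $(d-k+1)$-plane. This shows that (3) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Smooth}]
Assume (1). Let $f$ be a periodic distribution of order $m$ with spectrum in
$\Lambda$, whose singular support contains no $(d-k+1)$-plane. Put
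$R=\lceil M\log (2+|\xi |)\rceil$.

If $f$ is smooth near $x_0$, write $f=g+u$, where $g$ is smooth and periodic and $u$
vanishes near $x_0$. By \eqref{Eq:Chi} we have
$|u_{\xi ,R}|\le C(1+|\xi |)^me^{-2c_1R}$ on $\{ x_0\} _\rho$, with $\rho$ and $c_1$
independent of $M$. The coefficients of $g$ decrease rapidly, so $g_{\xi ,R}$
satisfies the same estimate with $C$ depending on $M$. Choose $K$ as in the previous
proof. For every large $M$, Lemma \ref{Lem:Finite} applies with $\ep =c_1$ and gives
$$
|c(f,\xi )|\le C_MR^d(1+|\xi |)^me^{-c_1R}.
$$
Since $M$ is arbitrarily large, $f$ is smooth.

If (1) fails, then there are $\delta >0$, $\xi _j$ and $R_j\ge j\log (2+|\xi _j|)$
such that some $k$-plane contains at least $2\delta R_j^k$ points of
$\Lambda \cap B(\xi _j,R_j)$. Define $S_j$ and $f$ as in \eqref{Eq:Counter}. Now
$\ep R_j\le |\lambda |\le e^{o(R_j)}$ on $S_j$. By the lower bound and
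\eqref{Eq:Large}, $f$ is not smooth. By the upper bound, every derivative of
$e^{i\scal \cdo {\mu _j}}p_j$ is bounded on $K'$, uniformly in $j$. Hence $f$ is
smooth near $K$, and (2) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Support}]
Suppose that $\supp f$ contains no $(d-k+1)$-plane. Choose $K$ as in the proof of
Theorem \ref{Thm:Main}, now from points outside $\supp f$. For fixed $\xi$, the last
part of Lemma \ref{Lem:Localize} gives $|f_{\xi ,R}|\le Ce^{-c_1R}$ on $K_\rho$.
By assumption, $N_k(\spec f_{\xi ,R})=o(R^k)$ along a sequence of integers
$R\to \infty$. Lemma \ref{Lem:Finite} and \eqref{Eq:Local} give $c(f,\xi )=0$. Hence
$f=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Power}]
Assume \eqref{Eq:Fabry}. By scaling we may suppose that all $r_j=1$. Then $\Omega$
contains the open unit polydisc but not $(1,\dots ,1)$. Hence
$f=\sum a_\alpha e^{i\scal \cdo \alpha}$ belongs to $(\maclE _1^E)'$ but not to
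$\maclE _1^E$. This hyperfunction is the boundary value of
$F(e^{iz_1},\dots ,e^{iz_d})$ from the tube $\operatorname {Im}z_j>0$. Boundary
values are defined locally (cf.\ \cite[Section 9.3]{Ho}), so $f$ is analytic near
$x$ when $(e^{ix_1},\dots ,e^{ix_d})$ is regular. The asserted property now follows
from Theorem \ref{Thm:Main} and Remark \ref{Rem:Analytic}.

If \eqref{Eq:Fabry} fails, let $F$ have the coefficients of \eqref{Eq:Counter} with
$s=1$. They are summable and do not decay exponentially, so the unit torus lies in
$\partial \Omega$. Since $|\mu _j|\lesssim R_j$, the series \eqref{Eq:Counter}
converges uniformly on $K_{\rho '}$ for small $\rho '>0$. Thus all points
corresponding to $K$ are regular, and the property fails.

For the last assertion, note that the singular points form a closed set. It is
therefore enough to show that the points with no zero coordinate are dense in
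$\partial \Omega$. Remove the coordinate hyperplanes from a ball around
$w\in \partial \Omega$. What remains is connected and meets $\Omega$. It also meets
the complement of $\Omega$, since it contains points $w'$ with $|w_j'|>|w_j|$ for
all $j$. Hence it meets $\partial \Omega$.
\end{proof}

\begin{example}
Let $\Lambda \subseteq \zz 2$ be the set of Gaussian primes. Then
$\# (\Lambda \cap Z_R)\asymp R^2/\log R$. The lattice points on a rational line are
$\alpha +tv$, $t\in \mathbf Z$, with $v$ primitive. Every prime $p\equiv 1\pmod 4$
has a Gaussian prime factor which does not divide $v$. This factor divides
$\alpha +tv$ for exactly one class of $t$ modulo $p$. Hence, for every $y$,
$$
N_1(\Lambda \cap B(\xi ,R))\le (2R+1)\prod _{p\le y,\ p\equiv 1\, (4)}(1-1/p)+C_y,
$$
uniformly in $\xi$. The product tends to zero as $y\to \infty$. Thus Theorems
\ref{Thm:Main} and \ref{Thm:Smooth} apply with $k=1$. A periodic distribution with
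spectrum in $\Lambda$ which is smooth, Gevrey or analytic near one point has the
same regularity everywhere.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Tur\'an's lemma for periodic elements in modulation spaces}\label{Sec:Turan}
%%%%%%%%%%%%%%%%%%%%%%%

In this section we use the explicit bound in Proposition \ref{Prop:Lines} to prove
\eqref{Eq:TuranL2} and its counterpart in $M^{\infty ,q}$.

\begin{thm}\label{Thm:Turan}
For every $\eta >0$ there is $C=C(d,\eta )$ such that the following holds. Let $U$
be a non-empty open convex subset of a translate of $E$, and let
$q\in [1,\infty ]$. Suppose that $f,g\in M^{\infty ,q}$ are periodic and agree on
$U$, and that $N_1(\spec f)\le n$. Then
$$
\nm {c(f,\cdo )}{\ell ^q}\le
\exp \big (Cn(|E|/|U|)^{1+\eta}\big )\nm {c(g,\cdo )}{\ell ^q}.
$$
\end{thm}

No condition is imposed on the spectrum of $g$. By taking $q=2$ and letting $g$ be
the periodization of $1_Uf$ we get \eqref{Eq:TuranL2}.

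\begin{proof}
We may assume that $n\ge 1$. First we replace $U$ by a box. Translate $U$ so that
its centroid is the origin. Then $-U\subseteq dU$, so that the symmetric convex set
$U_1=U-U$ satisfies
$$
U_1\subseteq (d+1)U,\qquad U_1\subseteq [-2\pi ,2\pi ]^d,\qquad |U_1|\ge |U|.
$$
Its successive minima $\mu _j$ with respect to $\zz d$ are at least $1/(2\pi )$. By
Minkowski's second theorem, $\prod _j\mu _j\le 2^d/|U_1|$. Moreover, $\zz d$ has a
basis $v_1,\dots ,v_d$ with $v_j\in d\mu _j\overline {U_1}$ (see
\cite[Chapters V and VIII]{Ca}). Put $r_j=(8d^2(d+1)\mu _j)^{-1}$. Then
$\sum _jx_jv_j\in U$ when $|x_j|\le r_j$. A unimodular change of variables preserves
$N_1$ and the $\ell ^q$ norms. Hence we may assume that
$$
U_0\equiv \prod _{j=1}^d[-r_j,r_j]\subseteq U,\qquad 0<r_j\le 1,\qquad
\nu \equiv \prod _{j=1}^dr_j^{-1}\lesssim |E|/|U|.
$$

Next we choose the parameters. Let $\eta _1\in (0,1]$ be small, and let $c_0$ be the
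corresponding constant in Proposition \ref{Prop:Lines}. For a large constant $J_0$
put
$$
J=J_0\nu ^{\eta _1},\quad X=(20J)^d\nu ,\quad b=nX^{1+\eta _1}/c_0,\quad a=Jb,
$$
and let $R_j=20a/r_j$ and $R=\max _jR_j$. Then $\prod _j(R_j/b)=X$, so
\eqref{Eq:Param} holds with $\eta _1$. Also $R/n\le X^3/c_0$. If $J_0$ is large,
depending only on $d$ and $\eta _1$, then the bound $Cb\log ^2(R/n)$ in Proposition
\ref{Prop:Lines} is less than $a$. If $\eta _1$ is small in terms of $d$ and $\eta$,
then
\begin{equation}\label{Eq:SizeA}
J_0\nu \le a\le Cn\nu ^{1+\eta}\quad \text{and}\quad R\le 20a^2.
\end{equation}

Let $t(\xi )=\max _j|\xi _j|/R_j$. For each $\lambda \in \spec f$ we get a
polynomial $P_\lambda$ with $P_\lambda (0)=1$ and $\sigma _R(P_\lambda )\le a$,
which vanishes at all $\alpha \in \spec f-\lambda$ with $0<t(\alpha )\le 1$. Let
$m=\lceil 3a\rceil \le 4a$ and
$$
W(\xi )=\prod _{j=1}^d\Big (\frac {\sin (r_j\xi _j/m)}{r_j\xi _j/m}\Big )^m,
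\qquad F_\lambda =P_\lambda W.
$$
If $t(\xi )\le 1$, then $|F_\lambda (\xi )|\le e^a$. If $t=t(\xi )>1$, then
$$
|F_\lambda (\xi )|\le (et)^a(5t)^{-3a}\le (5t)^{-2a}.
$$
On $\zz d$, let $\Phi _0=(5t)^{-2a}1_{\{ t>1\}}$ and
$\Phi =\Phi _0+e^a1_{\{ t\le 1\}}$. There are at most $(6\cdot 2^iR)^d$ lattice
points with $t\le 2^{i+1}$. By \eqref{Eq:SizeA} it follows that, for large $J_0$,
$$
\nm {\Phi _0}{\ell ^1}\le \tfrac 12\quad \text{and}\quad
\nm \Phi {\ell ^1}\le \tfrac 12e^{2a}.
$$

We have $W(\xi )=\int e^{i\scal x\xi}\, d\omega (x)$ for a probability measure
$\omega$ on $U_0$. Hence the absolutely convergent series
$$
\psi _\lambda =\sum _\alpha F_\lambda (\alpha )e^{-i\scal \cdo {\lambda +\alpha}}
$$
is supported in $U_0+2\pi \zz d$. The distribution $f-g$ vanishes near this set and
has bounded coefficients. By applying it to mollifications of $\psi _\lambda$ and
using dominated convergence, we obtain
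$$
\sum _\alpha F_\lambda (\alpha )c(f,\lambda +\alpha )
=\sum _\alpha F_\lambda (\alpha )c(g,\lambda +\alpha ).
$$
On the left-hand side, the term $\alpha =0$ equals $c(f,\lambda )$, and the other
terms with $t(\alpha )\le 1$ vanish. Therefore
$$
|c(f,\lambda )|\le \sum _\alpha \Phi _0(\alpha )|c(f,\lambda +\alpha )|
+\sum _\alpha \Phi (\alpha )|c(g,\lambda +\alpha )|.
$$
This is trivially true also when $\lambda \notin \spec f$. Take $\ell ^q$ norms and
absorb the first sum. We get
$\nm {c(f,\cdo )}{\ell ^q}\le e^{2a}\nm {c(g,\cdo )}{\ell ^q}$, and the result
follows from \eqref{Eq:SizeA}.
\end{proof}

For such spectra, the supremum over $x$ in the norm of $M^{\infty ,q}$ is not needed.

\begin{cor}
Let $\phi \in C_0^\infty (\rr d)\setminus 0$ and $q\in [1,\infty ]$. Then there is a
constant $C$ such that
$$
\nm f{M^{\infty ,q}}\le C^n\nm {V_\phi f(x_0,\cdo )}{L^q}
$$
for all $x_0\in \rr d$ and all periodic $f\in M^{\infty ,q}$ with
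$N_1(\spec f)\le n$.
\end{cor}

\begin{proof}
By translation we may assume that $x_0=0$. Choose $\psi \in C_0^\infty$, supported
in a ball of radius one, such that $\psi \overline \phi =1$ on a smaller ball $U$.
The periodization $g$ of $\psi \overline \phi f$ equals $f$ on $U$. Up to a constant
factor, its coefficients are the values of $\widehat \psi *V_\phi f(0,\cdo )$ on
$\zz d$. Since $\widehat \psi$ decreases rapidly, Schur's test gives
$\nm {c(g,\cdo )}{\ell ^q}\lesssim \nm {V_\phi f(0,\cdo )}{L^q}$. Now apply Theorem
\ref{Thm:Turan} and \eqref{Eq:ModNorm}.
\end{proof}

\begin{rem}
The function $(1-e^{ix_1})^{n-1}$ is bounded by one for $0<x_1<1$, while its
coefficients have $\ell ^2$ norm at least $2^{n-1}/\sqrt n$. Hence the exponential
dependence on $n$ in \eqref{Eq:TuranL2} is necessary.

Let $d\ge 2$, let $U$ be the part of the interior of $E$ where $x_1<1/12$ and
$x_2<1/(12m)$, and let
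$$
f(x)=\sum _{j=0}^m(-1)^j\binom mje^{i(jx_1+j^2x_2)}.
$$
The frequencies lie on a parabola, so $n=2$. Up to sign, $f(x)$ is the $m$-th
difference of $G(z)=e^{i(zx_1+z^2x_2)}$. If $x\in U$, then $|G(z)|\le e^{m/2}$ for
$|z|\le 2m$. Cauchy's inequality gives
$$
|f(x)|\le \sup _{[0,m]}|G^{(m)}|\le e^{m/2},
$$
whereas $\nm {c(f,\cdo )}{\ell ^2}\ge 2^m/\sqrt {m+1}$. Since $|U|\asymp 1/m$, the
exponent $1+\eta$ in \eqref{Eq:TuranL2} cannot be replaced by a number less than
$1$. We do not know whether it can be replaced by $1$.
\end{rem}

\end{document}
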